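\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{Wavefronts for a degenerate bacterial growth system:\\ an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the degenerate reaction-diffusion system
\[
n_t=n_{xx}-nb,\qquad b_t=[Dnbb_x]_x+nb,
\]
which models a bacterial colony feeding on a diffusing nutrient. Malaguti and Sovrano proved that it has a unique wavefront for each speed in a closed half-line, by combining shooting, a fixed-point theorem in a Fr\'echet space, a center manifold analysis, and the theory of singular first-order problems. We give a short proof that needs only the basic theory of the Cauchy problem and the Ascoli--Arzel\`a theorem. The idea is to take the amount of consumed nutrient as the independent variable. The proof also improves the speed estimates: a classical wavefront exists for every $c\geq\sqrt D$, in place of the earlier bound $2\sqrt{De^D}$, and none exists for $c\leq\max\{0,\sqrt{D/6}-1\}$.
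\end{abstract}

\section{Introduction and main results}\label{sec-intro}

This article deals with the reaction-diffusion system
\begin{equation}\label{eq-pde}
n_t=n_{xx}-nb,\qquad b_t=[Dnbb_x]_x+nb,\qquad t\geq0,\ x\in\R,
\end{equation}
proposed by Kawasaki et al.~\cite{Kaw} for colonies of \emph{Bacillus subtilis} spreading on agar. Here $n$ is the nutrient concentration, $b$ is the bacterial density, and $D>0$; the diffusivity of the nutrient has been scaled to $1$. The bacteria stop moving where $n$ or $b$ vanishes, so the second equation degenerates both behind and ahead of an advancing colony. An advance at constant speed $c$ is described by a traveling wave $n=\eta(\xi)$, $b=\beta(\xi)$, where $\xi=x-ct$.

For constant diffusivities, such waves have long been studied in combustion and autocatalysis (see, e.g.,~\cite{BNS,BN,CQ,Mar}). The degenerate system with a non-diffusing nutrient was treated in~\cite{SMGA} and, for general nonlinearities, in~\cite{MHST}. In that case the admissible speeds fill a closed half-line and the slowest wave is \emph{sharp}, that is, $\beta$ reaches $0$ with a corner. For system~\eqref{eq-pde} itself, existence and uniqueness of wavefronts are due to Malaguti and Sovrano~\cite{MS}, and theirs is the only proof we know of. They construct the profile near $-\infty$ by upper and lower functions, shooting, and a fixed-point theorem in a Fr\'echet space. They prove its uniqueness by studying a two-dimensional center manifold, and they continue it to $+\infty$ by comparison with a singular boundary value problem. Our purpose is to obtain their results without any of these tools.

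The profile $(\eta,\beta)$ has to solve
\begin{subequations}\label{eq-ode}
\begin{align}
\eta''+c\eta'-\eta\beta&=0,\label{eq-n}\\
(D\eta\beta\beta')'+c\beta'+\eta\beta&=0,\label{eq-b}
\end{align}
\end{subequations}
together with
\begin{subequations}
\begin{align}
(\eta(-\infty),\beta(-\infty))&=(0,1),\label{eq-left}\\
(\eta(+\infty),\beta(+\infty))&=(1,0).\label{eq-right}
\end{align}
\end{subequations}
Because of the degeneracy, equation~\eqref{eq-b} is understood in the weak sense.

\begin{definition}[Semi-wavefront and wavefront]\label{def-wave}
Let $c\in\R$ and let $J$ be either $\R$ or a left half-line. A \emph{semi-wavefront} in $J$ with speed $c$ is a pair of non-constant monotone functions $\eta,\beta\colon J\to[0,+\infty)$ satisfying~\eqref{eq-left} and such that
\begin{itemize}
\item[$(i)$] $\eta\in C^2(J)$ and~\eqref{eq-n} holds;
\item[$(ii)$] $\beta$ is locally absolutely continuous and
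\begin{equation}\label{eq-weak}
\int_J\big[(D\eta\beta\beta'+c\beta)\psi'-\eta\beta\psi\big]\dd\xi=0,\qquad\forall\psi\in C_0^\infty(\operatorname{int}J).
\end{equation}
\end{itemize}
A \emph{wavefront} is a semi-wavefront in $\R$ that also satisfies~\eqref{eq-right}. It is \emph{classical} when $\beta'$ exists everywhere, $\beta\beta'$ is locally absolutely continuous, and~\eqref{eq-b} holds a.e.
\end{definition}

This is the notion used in~\cite{MS}, with two tacit conventions written out. The first is nonnegativity, which is automatic for wavefronts and is used for semi-wavefronts in~\cite[Remark~2.2]{MS}. The second is that $\beta$ is the integral of its a.e.\ derivative, which is used in the proofs of~\cite[Lemmas~2.1 and~2.3]{MS}.

Our first statement is~\cite[Theorem~1.1]{MS}.

\begin{theorem}\label{th-1}
Let $D>0$ and $c>0$. There is a semi-wavefront in $(-\infty,0]$ with speed $c$ such that $\beta>0$, $\eta'>0$ and $\beta'<0$. It is unique up to shifts: after a suitable shift, any two semi-wavefronts with speed $c$ agree on their common domain.
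\end{theorem}

The second statement concerns the whole line.

\begin{theorem}\label{th-2}
Let $D>0$ and $c_0:=\sqrt D$. For every $c\geq c_0$ there is a wavefront with speed $c$, unique up to shifts. It is classical; in fact, $\eta$ and $\beta$ are positive and smooth. On the other hand, the speed of any wavefront satisfies
\begin{equation}\label{eq-lower}
c>\max\big\{0,\sqrt{D/6}-1\big\}.
\end{equation}
\end{theorem}

In~\cite[Theorem~1.2]{MS}, a unique wavefront is obtained for $c\geq c_0$, classical for $c>c_0$, where $c_0$ is some number with
\[
\max\big\{0,\sqrt{D/15}-1\big\}<c_0\leq2\sqrt{De^D}.
\]
Since $c_0=\sqrt D$ lies in this range, Theorem~\ref{th-2} contains that result. It also contains the necessary condition on the speed in~\cite[Proposition~2.7]{MS}. Neither there nor here is $c_0$ shown to be the least admissible speed, but the upper and lower bounds now have the same order as $D\to+\infty$. For $D\leq1/4$ there is no least speed at all (see Remark~\ref{rem-small}).

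The proofs rest on one change of variable. The function
\begin{equation}\label{eq-m}
m:=\eta+\frac{\eta'}{c}
\end{equation}
satisfies $cm'=\eta\beta$, so it measures the consumption of nutrient behind the point $\xi$. With $m$ as the independent variable, the profile solves a planar system that is regular for $0<m<1$. This system has a family of invariant rectangles shrinking to the state $(0,1)$ as $m\to0^+$, which gives existence. A weighted distance between solutions is nonincreasing for small $m$, which gives uniqueness. Finally, a straight-line barrier brings $\beta$ to $0$ as $m\to1^-$.

Several ingredients have precedents. Flux variables such as $m$ are classical in flame theory~\cite{Wil}, and $-m$ is one of the center manifold coordinates in~\cite{MS}. For constant diffusivities, planar reductions with a concentration as the independent variable appear in~\cite{CQ,Mil}; the latter also uses an invariant region and a limit of forward orbits. The first integral and the inequalities of Lemma~\ref{lem-basic} are essentially those of~\cite[Section~2]{MS}, and the proof of~\eqref{eq-lower} follows the pattern of the first speed estimate in~\cite[Section~2]{MHST}. Weighted distances for diagonally dominant systems (cf.~\cite{Cop}) and linear barriers for Fisher--KPP fronts are standard devices. No result of these works is assumed below.

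In Section~\ref{sec-prel} we derive the planar system and prove~\eqref{eq-lower}. Section~\ref{sec-semi} is devoted to Theorem~\ref{th-1}, and Section~\ref{sec-front} to Theorem~\ref{th-2}.

\section{Preliminary properties}\label{sec-prel}

We repeatedly use the following consequence of the mean value theorem: if a function has a finite limit at $+\infty$ or $-\infty$, and its derivative has a limit there, finite or not, then the latter is $0$.

For $c>0$ we set $L:=c/(c+1)$ and consider the system
\begin{equation}\label{eq-three}
\eta'=c(m-\eta),\qquad D\eta\beta\beta'=-c(m+\beta-1),\qquad cm'=\eta\beta.
\end{equation}
In the region $\eta,\beta>0$ it is a smooth autonomous system. Differentiating the first two equations shows that its solutions in this region satisfy~\eqref{eq-ode}. The next lemma gives the converse.

\begin{lemma}\label{lem-basic}
Let $(\eta,\beta)$ be a semi-wavefront in $J$ with speed $c>0$, and define $m$ by~\eqref{eq-m}. Then $\eta>0$ and $m(-\infty)=0$. In the interval $I:=\{\xi\in J\colon\beta(\xi)>0\}$, the triple $(\eta,\beta,m)$ solves~\eqref{eq-three} and
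\begin{equation}\label{eq-ineq}
\eta'>0,\qquad\beta'<0,\qquad Lm<\eta<m,\qquad1-m<\beta<1.
\end{equation}
\end{lemma}

\begin{proof}
The function $\eta$ is monotone and nonnegative with $\eta(-\infty)=0$, so it is nondecreasing. If it had a zero, it would vanish on a half-line, and then everywhere because~\eqref{eq-n} is linear in $\eta$. Hence $\eta>0$.

The first and third equations in~\eqref{eq-three} restate~\eqref{eq-m} and~\eqref{eq-n}, and hold in all of $J$. In particular $m$ is nondecreasing, so $\eta'=c(m-\eta)$ has a limit at $-\infty$. Thus $\eta'(-\infty)=m(-\infty)=0$.

Inserting $\eta\beta=cm'$ in~\eqref{eq-weak} and integrating by parts, we find a constant $K$ such that
\[
D\eta\beta\beta'+c\beta+cm=K\qquad\text{a.e.\ in }J.
\]
In $I$, therefore, $\beta'$ agrees a.e.\ with a continuous function, so $\beta\in C^1(I)$ and the identity holds at every point of $I$. If $K\neq c$, then $\beta'$ has an infinite limit at $-\infty$, which is impossible. This proves~\eqref{eq-three}.

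If $\beta$ were nondecreasing, we would have $\beta\geq1$, and then $\beta'<0$ by~\eqref{eq-three}, because $m\geq\eta>0$. So $\beta$ is nonincreasing. By~\eqref{eq-three}, both $m-\eta$ and $m+\beta-1$ are then nonnegative in $I$. At a zero of either function its derivative would equal $m'>0$, making the function negative just to the left. Hence both are positive, and so $\eta'>0$, $\beta'<0$ and $\beta<1$.

Finally, $\eta''=\eta\beta-c\eta'<\eta$ in $I$. Thus $\eta^2-(\eta')^2$ is strictly increasing, and it tends to $0$ at $-\infty$. It follows that $\eta'<\eta$, which is equivalent to $Lm<\eta$.
\end{proof}

These inequalities already yield the lower bound on the speed.

\begin{proposition}\label{prop-lower}
The speed of any wavefront satisfies~\eqref{eq-lower}.
\end{proposition}

\begin{proof}
Since $(\eta'+c\eta)'=\eta\beta\geq0$, the function $\eta'$ has limits at $\pm\infty$, and they are $0$. Hence $c=\int_\R\eta\beta\dd\xi$. The above proof that $\eta>0$ did not use the sign of $c$, so this integral is positive. Thus $c>0$, Lemma~\ref{lem-basic} applies, and $m\leq m(+\infty)=1$.

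From $(1-m)(1-\beta)\geq0$ we get $m+\beta-1\leq m\beta$. By~\eqref{eq-three} and~\eqref{eq-ineq}, we then have in $I$
\[
0<-D\beta'\leq\frac{cm}{\eta}<c+1\qquad\text{and}\qquad\eta>L(1-\beta).
\]
As $\beta$ decreases from $1$ to $0$ along $I$, we conclude that
\[
c=\int_I\eta\beta\dd\xi>\frac{LD}{c+1}\int_I(1-\beta)\beta\,(-\beta')\dd\xi=\frac{cD}{6(c+1)^2}.
\]
Therefore $c+1>\sqrt{D/6}$.
\end{proof}

\begin{remark}[Reduction to a planar system]\label{rem-planar}
In Lemma~\ref{lem-basic} we have $m'>0$ in $I$ and $m(-\infty)=0$. We can thus write $\eta=N(m)$ and $\beta=B(m)$, where $m$ ranges over an interval with left endpoint $0$. Denoting $\mathrm{d}/\mathrm{d}m$ by a dot, we obtain from~\eqref{eq-three}
\begin{equation}\label{eq-planar}
\dot N=f(m,N,B):=c^2\,\frac{m-N}{NB},\qquad
\dot B=g(m,N,B):=-c^2\,\frac{m+B-1}{DN^2B^2}.
\end{equation}
By~\eqref{eq-ineq}, as long as $m<1$ the point $(N(m),B(m))$ lies in the rectangle
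\[
R_m:=[Lm,m]\times[1-m,1].
\]
\end{remark}

\section{Semi-wavefronts on the negative half-line}\label{sec-semi}

Throughout this section $c>0$ is fixed. We prove Theorem~\ref{th-1} by studying the solutions of~\eqref{eq-planar} that stay in the rectangles $R_m$.

\subsection{Existence for every positive speed}

\begin{proposition}\label{prop-ex}
System~\eqref{eq-planar} has a solution on $(0,1)$ with $(N(m),B(m))\in R_m$ for all $m$. Moreover, the function
\begin{equation}\label{eq-xi}
\xi(m):=\int_{1/2}^m\frac{c\dd s}{N(s)B(s)}
\end{equation}
maps $(0,1)$ onto $(-\infty,T)$ for some $T\in(0,+\infty]$. If $m(\xi)$ is its inverse, then $\eta(\xi):=N(m(\xi))$ and $\beta(\xi):=B(m(\xi))$ form a positive smooth semi-wavefront in $(-\infty,T)$ that satisfies~\eqref{eq-three} and~\eqref{eq-ineq}.
\end{proposition}

\begin{proof}
For $0<m<1$, on the four sides of $R_m$ we have
\[
\begin{aligned}
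f&=c/B>L&&\text{if }N=Lm,&\qquad\qquad f&=0<1&&\text{if }N=m,\\
g&=0>-1&&\text{if }B=1-m,&g&<0&&\text{if }B=1.
\end{aligned}
\]
Hence a solution starting in the interior of a rectangle cannot reach the boundary of $R_m$ as $m$ increases. Indeed, at the first contact one of the previously positive functions $N-Lm$, $m-N$, $B-1+m$, $1-B$ would vanish with a positive derivative.

For $[a_1,a_2]\subset(0,1)$, the set $\{(m,N,B)\colon a_1\leq m\leq a_2,\ (N,B)\in R_m\}$ is compact, and $f,g$ are smooth near it. So, for each integer $j\geq2$, the solution starting at $m=1/j$ from the center of $R_{1/j}$ exists on $[1/j,1)$. On each $[a_1,a_2]$, the solutions with $j\geq1/a_1$ are uniformly bounded and uniformly Lipschitz. By the Ascoli--Arzel\`a theorem, a subsequence converges locally uniformly in $(0,1)$. The limit $(N,B)$ lies in $R_m$, and it solves~\eqref{eq-planar}, as one sees from the integral form of the equations.

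Since $0<NB\leq m$, the function~\eqref{eq-xi} has a positive derivative and $\xi(0^+)=-\infty$. By the chain rule, $(\eta,\beta,m)$ solves~\eqref{eq-three} with $\eta,\beta>0$, so it is smooth and~\eqref{eq-ode} holds. Condition~\eqref{eq-left} holds because $R_m$ shrinks to the point $(0,1)$ as $m\to0^+$. Both $\eta$ and $\beta$ are monotone, since $f\geq0\geq g$ in $R_m$. Neither is constant, since $\eta>0=\eta(-\infty)$ and $g<0$ when $B=1$. Thus $(\eta,\beta)$ is a semi-wavefront, and Lemma~\ref{lem-basic} gives~\eqref{eq-ineq}.
\end{proof}

\subsection{Uniqueness for every positive speed}

\begin{proposition}\label{prop-uniq}
After a suitable shift, any two semi-wavefronts $(\eta_1,\beta_1)$ and $(\eta_2,\beta_2)$ with speed $c$ agree on their common domain.
\end{proposition}

\begin{proof}
By Remark~\ref{rem-planar}, they give two solutions $(N_i,B_i)$ of~\eqref{eq-planar} that lie in $R_m$ for all $m$ in some interval $(0,\delta)$, with $\delta\leq1/4$. For these $m$, the points of $R_m$ satisfy $Lm\leq N\leq m$, $3/4\leq B\leq1$ and $0\leq m+B-1\leq m$. Hence there are constants $k,C>0$, depending only on $c$ and $D$, such that in $R_m$
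\[
\begin{aligned}
f_N&=-\frac{c^2m}{N^2B}\leq-\frac km,&\qquad
|f_B|&=\frac{c^2(m-N)}{NB^2}\leq C,\\[1ex]
|g_N|&=\frac{2c^2(m+B-1)}{DN^3B^2}\leq\frac C{m^2},&
g_B&=-\frac{c^2(2-2m-B)}{DN^2B^3}\leq-\frac k{m^2}.
\end{aligned}
\]
The functions $p:=|N_1-N_2|$ and $q:=|B_1-B_2|$ are locally Lipschitz. The mean value theorem in the convex set $R_m$ gives
\[
\dot p\leq-\frac km\,p+Cq,\qquad\dot q\leq\frac{Cp-kq}{m^2}\qquad\text{a.e.\ in }(0,\delta).
\]
Consequently, $E:=p+m^{3/2}q$ satisfies
\[
\dot E\leq\Big(\frac C{\sqrt m}-\frac km\Big)p+\Big(C+\frac32\sqrt m-\frac k{\sqrt m}\Big)q\qquad\text{a.e.\ in }(0,\delta).
\]
Both coefficients are negative for small $m$, so $E$ is nonincreasing there. Since $0\leq E\leq2m$, it follows that $E=0$ for small $m$.

After a shift, the two solutions $(\eta_i,\beta_i,m_i)$ of~\eqref{eq-three} therefore agree at one point. By uniqueness for the Cauchy problem, they agree on the whole interval where both $\beta_1$ and $\beta_2$ are positive. If this interval is not the entire common domain, then at its right endpoint one of the $\beta_i$ vanishes. So does the other, by continuity, and both remain zero from there on, by monotonicity. In either case $\beta_1=\beta_2$ on the common domain. Then $\eta_1$ and $\eta_2$ solve the same linear equation~\eqref{eq-n} and agree on a half-line, so they coincide as well.
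\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
Restrict the semi-wavefront of Proposition~\ref{prop-ex} to $(-\infty,0]$ and apply Proposition~\ref{prop-uniq}.
\end{proof}

\section{Existence of wavefronts}\label{sec-front}

It remains to show that the semi-wavefront of Proposition~\ref{prop-ex} is defined on $\R$ and satisfies~\eqref{eq-right} when $c\geq\sqrt D$. We keep the notation of that proposition. Both facts follow from one barrier.

\begin{proposition}\label{prop-barrier}
If $c\geq\sqrt D$, then $B(m)<\frac32(1-m)$ for all $m\in(0,1)$.
\end{proposition}

\begin{proof}
The inequality holds for $m<1/3$, because $B\leq1$. Suppose that it first fails at some $m\in(0,1)$. At that point $B=\frac32(1-m)$ and $\dot B\geq-\frac32$. On the other hand, there we have $m+B-1=B/3$ and, since $N<m$,
\[
N^2B<\tfrac32\,m^2(1-m)\leq\tfrac32\cdot\tfrac4{27}=\tfrac29.
\]
Hence~\eqref{eq-planar} gives
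\[
\dot B=-\frac{c^2}{3DN^2B}<-\frac{3c^2}{2D}\leq-\frac32,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
Let $c\geq\sqrt D$. By Proposition~\ref{prop-barrier}, $NB\leq B<\frac32(1-m)$. The integral~\eqref{eq-xi} thus diverges as $m\to1^-$, that is, $T=+\infty$. Moreover, $m(+\infty)=1$ and $\beta(+\infty)=0$. The function $\eta$ is increasing and bounded by $1$, and $\eta'=c(m-\eta)$ tends to $c(1-\eta(+\infty))$. This limit must be $0$, so $\eta(+\infty)=1$. Therefore $(\eta,\beta)$ is a wavefront. It is positive and smooth, hence classical. Uniqueness follows from Proposition~\ref{prop-uniq}, and~\eqref{eq-lower} is Proposition~\ref{prop-lower}.
\end{proof}

We close with a by-product of the method, which is not needed for the theorems.

\begin{remark}[Small diffusion coefficients]\label{rem-small}
\emph{If $0<D\leq1/4$, there is a classical wavefront for every $c>0$.} Indeed, by~\eqref{eq-planar},
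\[
\frac{\mathrm{d}}{\mathrm{d}m}(N^2B)=2c^2(m-N)+N^2\dot B<2c^2m,
\]
so $N^2B<c^2m^2<c^2$ in $(0,1)$. At a first point where $B=2(1-m)$, we would have
\[
-2\leq\dot B=-\frac{c^2}{2DN^2B}<-\frac1{2D}\leq-2,
\]
which is absurd. Hence $B<2(1-m)$ in $(0,1)$, and the proof of Theorem~\ref{th-2} applies with $2$ in place of $\frac32$.

By Propositions~\ref{prop-lower} and~\ref{prop-uniq}, there are no other wavefronts. So the sharp wavefront at a threshold speed, conjectured in~\cite[Section~1]{MS}, does not exist when $D\leq1/4$. A change of regime at low biomass diffusivity is also reported in~\cite{BSK} for a related growth model. We do not determine the exact set of admissible speeds when $D>1/4$.
\end{remark}

\end{document}
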